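\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defi}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{(\roman{enumi})}

\newcommand\Ac{\mathcal A}
\newcommand\Kc{\mathcal K}
\newcommand\Lc{\mathcal L}
\newcommand\Mc{\mathcal M}
\newcommand\Nc{\mathcal N}
\newcommand\Pc{\mathcal P}
\newcommand\Sc{\mathcal S}
\newcommand\Cpx{\mathbf C}
\newcommand\Ints{\mathbf Z}
\newcommand\Tc{\mathbf T}
\newcommand\Lat{\operatorname{Lat}}
\newcommand\Alg{\operatorname{Alg}}
\newcommand\df{\operatorname{def}}
\newcommand\lev{\operatorname{lev}}
\newcommand\dist{\operatorname{dist}}
\newcommand\vt{\mathbin{\overline\otimes}}
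\newcommand\eps{\varepsilon}

\begin{document}

\title{Operators in II$_1$--Factors with Prescribed Invariant Projections}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

For a subset $\Sc$ of a finite von Neumann algebra $M$, let $\Lat_M(\Sc)$ be the lattice of projections $p\in M$ with $(1-p)ap=0$ for all $a\in\Sc$. The invariant subspace problem relative to $M$ is the question whether $\Lat_M(T)$ can be $\{0,1\}$ for a single operator $T$. Behind it lies a larger question: what can $\Lat_M(T)$ be? In this paper we answer the larger question for lattices of commuting projections, up to tensoring with the hyperfinite II$_1$--factor $R$. As a consequence we determine all the chains and all the finite or countable lattices that occur in any given II$_1$--factor with separable predual.

Dykema and Haagerup~\cite{DH} obtained a continuous chain of invariant projections for the circular operator from its upper triangular realizations. Haagerup and Schultz~\cite{HS} then attached an invariant projection $P_T(\Omega)$ to every operator $T$ in a II$_1$--factor and every Borel set $\Omega\subseteq\Cpx$. Its trace is the mass that the Brown measure of $T$ gives to $\Omega$. These projections are trivial when $T$ is quasinilpotent, although the quasinilpotent DT--operator has a continuous chain of invariant projections for other reasons~\cite{DH2}. In 2026, OpenAI~\cite{OAI1} constructed quasinilpotent operators $T\in R$ with $\Lat_R(T)=\{0,1\}$; see also~\cite{OAI2,MT} for the hyperinvariant subspace problem. Chan~\cite{Chan} transferred these examples to every II$_1$--factor with separable predual. This settles the case of the lattice $\{0,1\}$.

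\begin{defi}
For a set $\Lc$ of projections in $M$, let $\Alg_M(\Lc)$ be the algebra of all $a\in M$ with $(1-p)ap=0$ for every $p\in\Lc$. We call $\Lc$ {\em reflexive} in $M$ if $\Lc=\Lat_M(\Alg_M(\Lc))$, and {\em commutative} if its elements commute.
\end{defi}

Commutative subspace lattices go back to Arveson~\cite{Arv}. Every lattice $\Lat_M(T)$ is reflexive. Our main result, Theorem~\ref{thm:main}, is the following converse.
\begin{quote}
{\em If $M$ is a finite von Neumann algebra with separable predual and $\Lc$ is a commutative reflexive lattice in $M$, then there is a quasinilpotent operator $T\in M\vt R$ with $\Lat_{M\vt R}(T)=\Lc\otimes1$.}
\end{quote}
It has these consequences.
\begin{enumerate}
\item Every complete separable distributive lattice with a valuation is the lattice of invariant projections, with the trace as valuation, of a quasinilpotent operator in a II$_1$--factor.
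\item In every II$_1$--factor with separable predual, a finite lattice with at least two elements occurs as $\Lat(T)$ if and only if it is distributive. The traces of its elements may be prescribed, and there is a similar classification of countable lattices.
\item In every such factor, every closed subset of $[0,1]$ containing $0$ and $1$ is the set of traces of the invariant projections of a quasinilpotent operator for which these projections form a chain.
\item The theorem of Haagerup and Schultz is sharp for every Brown measure. In every such factor and for every compactly supported probability measure on $\Cpx$, there is an operator with that Brown measure whose only invariant projections are the $P_T(\Omega)$.
\end{enumerate}
For matrices, by contrast, the only distributive lattices that occur are products of chains~\cite{BF}. Commutativity cannot be omitted from the main theorem (Example~\ref{ex:graph}). We do not classify the nondistributive lattices, and we do not claim that the projections in $\Lc\otimes1$ are hyperinvariant for $T$.

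The operator $T$ is a weighted shift with weights in $\Alg_M(\Lc)$. The difficulty is to exclude all other invariant projections. A scalar weighted shift without invariant projections does not suffice, since its ampliations leave invariant the graphs of all its powers. Moreover, infinite products of triangular weights tend to create new invariant subspaces as limits. We deal with both problems by twisting the weights with random elements of an increasing sequence of amenable groups. A finite von Neumann algebra version of Furstenberg's lemma on invariant measures~\cite{Fur} then shows that each twist makes the preceding one harmless.

The scalar part of the construction rests on three ideas from~\cite{OAI1}. One builds the logarithm of the weight from many sawtooth functions. One averages over many powers of the shift, controlling the distribution of both endpoints, in order to pass from powers to translations. And one uses order--preserving translations to separate the points of an orbit. We implement these ideas differently, over a group extension of an odometer, and use no result from~\cite{OAI1}. Our trace inequality, Lemma~\ref{lem:ineq}, is a weighted relative of~\cite[Lemma 2.1]{Chan}.

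In~\S\ref{sec:images} we study images of projections under invertible operators and prove the averaging lemma. In~\S\ref{sec:lattice} we describe a commutative reflexive lattice by finite dimensional data. In~\S\ref{sec:code} a random choice provides the points of a torus that determine the scalar weights. The operator is defined in~\S\ref{sec:shift}, and its invariant projections are found in~\S\ref{sec:inv}. The consequences listed above are derived in~\S\ref{sec:appl}.

\section{Images of projections under invertible operators}
\label{sec:images}

In this section, $\Nc$ is a von Neumann algebra with a faithful normal tracial state $\tau$. For a projection $p$ and an invertible $g\in\Nc$, let $g\cdot p$ be the range projection of $gp$, and let $\kappa(g)=\|g\|\,\|g^{-1}\|$. This defines an action of the group of invertible elements on the projections. For a von Neumann subalgebra $\Pc$ with trace--preserving expectation $E_\Pc$, and for a subspace $\Sc\subseteq\Nc$, put
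\[
d(p,\Pc)=\|p-E_\Pc(p)\|_2,\qquad
\df(p,\Sc)=\sup_{a\in\Sc,\ \|a\|\le1}\|(1-p)ap\|_2 .
\]
As functions of $p$, both are Lipschitz for $\|\cdot\|_2$, with constants $1$ and $2$.

\begin{lemma}
\label{lem:basic}
Let $p,q\in\Nc$ be projections and let $g\in\Nc$ be invertible.
\begin{enumerate}
\item $\tau(g\cdot p)=\tau(p)$. If $\tau(q)=\tau(p)$ and $(1-q)gp=0$, then $q=g\cdot p$.
\item $\|g\cdot p-g\cdot q\|_2\le\kappa(g)\|p-q\|_2$.
\item $\|g\cdot p-p\|_2\le\sqrt2\,\|g^{-1}\|\,\|(1-p)gp\|_2$.
\item $\|(1-g\cdot p)\,gag^{-1}(g\cdot p)\|_2\le\kappa(g)\|(1-p)ap\|_2$ for all $a\in\Nc$.
\item The spectral projection $r$ of $E_\Pc(p)$ for $[\frac12,1]$ satisfies $\|p-r\|_2\le\sqrt2\,d(p,\Pc)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Part (i) holds because the left and right supports of $gp$ are equivalent. Parts (ii)--(iv) follow from the identities
\[
g\cdot p=gpg^{-1}(g\cdot p),\qquad (1-g\cdot q)g=(1-g\cdot q)g(1-q)
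\]
and $\|p-q\|_2^2=\|(1-q)p\|_2^2+\|(1-p)q\|_2^2$, where the last two terms are equal if $\tau(p)=\tau(q)$. For (v), let $y=E_\Pc(p)$. Then $\|p-r\|_2^2=\tau(\min(y,1-y))\le2\tau(y-y^2)=2d(p,\Pc)^2$.
\end{proof}

\begin{lemma}
\label{lem:ineq}
Let $p,q$ be projections, and let $y=y^*$ and $\rho\ge0$ satisfy $(1-q)yp=0$ and $\rho y=\rho$. Then
\[
\tau(\rho q)-\tau(\rho p)\ge\tau\bigl(\rho\,p(1-y^2)p\bigr).
\]
\end{lemma}
\begin{proof}
Since $qyp=yp$, we have $0\le(q-yp)^*(q-yp)=q-yp-py+py^2p$. Multiply by $\rho$, take the trace, and use $\tau(\rho yp)=\tau(\rho py)=\tau(\rho p)$.
\end{proof}

\begin{defi}
A finite dimensional algebra of operators $\Sc$ is {\em triangular with diagonal $C$} if $\Sc=C+\mathfrak n$, where $C$ is a unital abelian $*$--subalgebra, $\mathfrak n$ is a nilpotent ideal of $\Sc$, and $e\mathfrak ne=0$ for every minimal projection $e$ of $C$.
\end{defi}

The next lemma says that a suitable random element of such an algebra makes every projection almost invariant. The distribution of this element depends neither on the projection nor on the ambient algebra.

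\begin{lemma}
\label{lem:folner}
Let $\Sc$ be a triangular subalgebra of a finite von Neumann algebra $M$ and let $\eps>0$. There is a nonempty finite set $\Kc$ of invertible elements of $\Sc$ such that for every $(\Nc,\tau)$ containing $M$ unitally and every projection $q\in\Nc$,
\[
\frac1{|\Kc|}\sum_{g\in\Kc}\|(1-g\cdot q)\,a\,(g\cdot q)\|_2^2\le\eps^2\|a\|^2\qquad(a\in\Sc).
\]
\end{lemma}
\begin{proof}
The group $\Sc^\times$ of invertible elements is an extension of an abelian group by the nilpotent group $1+\mathfrak n$. Hence it is amenable as a discrete group. If $e\ne f$ are minimal projections of $C$ and $v\in e\mathfrak nf$, then $(1+v)e(1+v)^{-1}=e-v$. Thus $\Sc$ has a basis of elements $a=heh^{-1}$, with $h\in\Sc^\times$ and $e$ a projection in $C$. It suffices to make the average small for each element of this basis.

Let $y=e+\frac12(1-e)$. By Lemma~\ref{lem:ineq} with $\rho=e$, every projection $r$ satisfies
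\[
\tfrac34\|(1-r)er\|_2^2\le\tau(e(y\cdot r))-\tau(er).
\]
Take $r=h^{-1}g\cdot q$. The right side is $\psi(hyh^{-1}g)-\psi(g)$, where $\psi(g)=\tau(e(h^{-1}g\cdot q))\in[0,1]$. Using Lemma~\ref{lem:basic}(iv), the average for $a$ is therefore at most
\[
\tfrac43\,\kappa(h)^2\,|hyh^{-1}\Kc\setminus\Kc|/|\Kc| .
\]
Now let $\Kc$ be a F{\o}lner set for the finitely many elements $hyh^{-1}$.
\end{proof}

\section{Finite dimensional data for a commutative lattice}
\label{sec:lattice}

Here we prepare the coefficients of the weighted shift. The first lemma provides a maximal abelian subalgebra (masa) with many normalizers. For factors it is a special case of a theorem of Popa~\cite{Popa81}, and we follow his inductive method.

\begin{lemma}
\label{lem:masa}
Let $D$ be a finite von Neumann algebra with separable predual and center $Z$. There is a sequence of mutually commuting matrix algebras $F_i\subseteq D$, whose units are central, with diagonal subalgebras $C_i$, such that $Z$ and the $C_i$ generate a masa of $D$.
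\end{lemma}
\begin{proof}
This is clear for each summand of type I$_n$, so assume $D$ is of type II$_1$. Let $(y_i)$ be $\|\cdot\|_2$--dense in $D$. For a unital abelian von Neumann subalgebra $C$, let $\partial_C(y)=\|E_{C'\cap D}(y)-E_C(y)\|_2$. This decreases as $C$ increases, it is continuous along increasing sequences of subalgebras, and $C$ is a masa if $\partial_C(y_i)=0$ for all $i$.

Suppose unital $F_1,\ldots,F_k$ have been chosen. Write $D=F\otimes D_1$, where $F$ is the matrix algebra they generate, and let $C$ be its diagonal. The tensor product of $C$ with a masa of $D_1$ is a masa of $D$. So there is a partition of unity $f_1,\ldots,f_r$ in $D_1$ which together with $C$ generates an algebra $C^0$ with $\partial_{C^0}(y_i)<1/(k+1)$ for $i\le k$.

Given $N$, partition $Z$ into finitely many pieces on each of which the center--valued trace of every $Nf_s$ has constant integer part. On each piece, cut that many orthogonal projections of center--valued trace $1/N$ out of $f_s$, and divide what is left of $1$ in the same way. Adding over the pieces, we get $N$ equivalent projections in $D_1$ with sum $1$. Together with $Z$ they generate projections $f_s'\le f_s$ with $\tau(f_s-f'_s)\le1/N$. Let $F_{k+1}\subseteq D_1$ be a matrix algebra having these $N$ projections on its diagonal. If $N$ is large, the algebra generated by $Z,C,C_{k+1}$ still has $\partial(y_i)<1/(k+1)$ for $i\le k$. The lemma follows by induction.
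\end{proof}

\begin{prop}
\label{prop:data}
Let $M$ be a finite von Neumann algebra with separable predual, let $\Lc$ be a commutative reflexive lattice in $M$, and let $\Ac=\Alg_M(\Lc)$. There are a masa $B$ of $M$ and
\begin{enumerate}
\item increasing finite dimensional $*$--subalgebras $B_k\subseteq B$ with weakly dense union,
\item increasing triangular algebras $\Sc_k\subseteq\Ac$ with diagonal $B_k$,
\item increasing finite groups of unitaries $\Gamma_k\subseteq\Ac$, with $\Gamma_k$ normalizing $B_k$ and $\Sc_k$,
\end{enumerate}
such that a projection of $B$ which commutes with every $\Gamma_k$ and is invariant under every $\Sc_k$ belongs to $\Lc$.
\end{prop}
\begin{proof}
Let $D=\Lc'\cap M$. Then $D\subseteq\Ac$, and the center $Z$ of $D$ contains $\Lc$. Let $B$ be the masa of $D$ given by Lemma~\ref{lem:masa}. It contains $\Lc$, so it is a masa of $M$. Choose increasing finite sublattices $\Lc_k\ni0,1$ of $\Lc$ with $\|\cdot\|_2$--dense union. Choose increasing finite dimensional algebras $Z_k\supseteq\Lc_k$ with dense union in $Z$. Let $B_k$ be generated by $Z_k,C_1,\ldots,C_k$. Let $\Gamma_k$ be generated by the unitaries $u+1-1_{F_i}$, where $i\le k$ and $u$ is a permutation matrix in $F_i$. Averaging over $\Gamma_k$ maps $B_k$ into $Z$. Hence an element of $B$ that commutes with every $\Gamma_k$ lies in $Z$.

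Let $E_k$ be the expectation onto $\Lc_k'\cap M$. The elements of $\Ac$ are block triangular with respect to a maximal chain in $\Lc_k$. The successive differences in this chain are the atoms of the algebra generated by $\Lc_k$, so $E_k$ extracts the diagonal blocks. Therefore $J_k=\Ac\cap\ker E_k$ is a nilpotent ideal of $\Ac$, and $J_k\subseteq J_{k+1}$. Let $(a_i)$ be $\|\cdot\|_2$--dense in $\Ac$. Let $\Sc_k$ be the algebra generated by $B_k$ and the $\Gamma_k$--conjugates of the elements $a_i-E_j(a_i)\in J_k$, for $i,j\le k$. Since $J_k$ is nilpotent, $\Sc_k$ is finite dimensional. It is triangular, with $\mathfrak n=\Sc_k\cap J_k$.

Let $e$ be a projection as in the statement. Then $e\in Z$, so $e$ commutes with $E_D(a_i)$. It is also invariant under $\lim_j(a_i-E_j(a_i))=a_i-E_D(a_i)$. Thus $e\in\Lat_M(\Ac)=\Lc$.
\end{proof}

Note that $\Gamma_k$ normalizes $B_j$ and $\Sc_j$ for all $j\ge k$, and hence normalizes $B$.

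\section{Random points on a torus}
\label{sec:code}

Let $\Tc=\mathbf R/\Ints$, with Haar measure, and let $\{z\}\in[0,1)$ be the representative of $z\in\Tc$. We need finitely many points of $\Tc^m$ with two opposing properties. Any two of them should differ in many coordinates. Yet their differences should include so many small positive vectors that a fixed proportion of the torus can be translated by them without any coordinate wrapping around.

\begin{lemma}
\label{lem:code}
For every $\eps>0$ there are an integer $m$, an even integer $Q$, a number $0<b<1$ with $10(mb)^{-1/2}\le\eps^2$, points $\omega(x)\in\Tc^m$ $(0\le x<2Q)$, and points $v_j\in\Tc^m$ and bounded measurable functions $f_j\ge0$ on $\Tc^m$ $(0\le j<Q/2)$, such that
\begin{enumerate}
\item $\omega(x+Q+j)-\omega(x)=v_j$ whenever $0\le x<Q-j$;
\item if $x\ne x'$, then at least $m/4$ coordinates of $\omega(x)-\omega(x')$ are at distance greater than $b$ from $0$;
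\item if $f_j(z)\ne0$, then $\{z_i\}+\{v_{j,i}\}<1$ for all $i\le m$;
\item $\int\sum_jf_j\ge\frac1{200}$, \ $\|\sum_jf_j\|_2\le2$ \ and \ $\|\sum_jf_j(\,\cdot-v_j)\|_2\le2$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $n$ be large and put $m=n^2$, $Q=2n^m$ and $b=n^{-3/2}$, so that $mb=n^{1/2}$. Let $\xi,\eta$ be independent Haar distributed points of $\Tc^m$. Put $\omega(x)=x\eta$ and $\omega(Q+x)=\xi+x\eta$ for $0\le x<Q$, and put $v_j=\xi+j\eta$. Then (i) holds.

The differences in (ii) belong to a list of at most $6Q$ nontrivial integer combinations of $\xi$ and $\eta$, each of which is Haar distributed. So (ii) fails with probability at most
\[
12\,n^m\,2^m(2b)^{3m/4}=12\,(2^{7/4}n^{-1/8})^m,
\]
which tends to $0$ as $n\to\infty$.

Divide $[0,1)$ into consecutive intervals $I_1,\ldots,I_n$ of lengths $\ell_i=\frac2{n+1}\sin^2\frac{i\pi}{n+1}$. Let $k(z,y)$ equal $(\ell_i\ell_{i+1})^{-1/2}$ on $I_i\times I_{i+1}$ for $1\le i<n$, and $0$ elsewhere. Then
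\[
\iint k=\sum_{i<n}\sqrt{\ell_i\ell_{i+1}}=\cos\frac\pi{n+1},\qquad\iint k^2=n-1 .
\]
The two marginals of $k$ have squared $L^2$--norms $\sum_{i>1}\ell_i\le1$ and $\sum_{i<n}\ell_i\le1$. Let $K(z,y)=\prod_{i\le m}k(z_i,y_i)$, with marginals $K_1(z)$ and $K_2(y)$. These have $L^2$--norm at most $1$, and their integral $\cos^m\frac\pi{n+1}$ tends to $e^{-\pi^2/2}>\frac1{200}$. Put
\[
f_j(z)=n^{-m}K(z,z+v_j).
\]
Since $k$ vanishes unless $\{z\}<\{y\}$, (iii) holds. The $n^m$ points $v_j$ are Haar distributed and pairwise independent. Computing variances pointwise, the expectations of
\[
\Bigl\|\sum_jf_j-K_1\Bigr\|_2^2\qquad\text{and}\qquad\Bigl\|\sum_jf_j(\,\cdot-v_j)-K_2\Bigr\|_2^2
\]
are at most $n^{-m}\iint K^2=(1-\frac1n)^m\le e^{-n}$. Hence (iv) holds with probability tending to $1$.
\end{proof}

\section{A weighted shift with operator weights}
\label{sec:shift}

Fix $M$, $\Lc$ and $\Ac$ as in Proposition~\ref{prop:data}, a faithful normal tracial state $\tau$ on $M$, and the data $B,B_k,\Sc_k,\Gamma_k$ found there. In this section we define the operator and compute some of its powers.

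The construction is inductive. Step $l\ge1$ begins with a number $\eps_l>0$, where $\eps_1=1$, and makes the following choices.
\begin{itemize}
\item Take $m_l,Q_l,b_l,\omega_l,v_{l,j},f_{l,j}$ from Lemma~\ref{lem:code} for $\eps_l$. Put $H_l=\Tc^{m_l}\times\Tc$ and $N_l=\prod_{i\le l}2Q_i$, with $N_0=1$.
\item Take $\Kc_l$ from Lemma~\ref{lem:folner} for $\Sc_l$ and $\eps_l$. Choose step functions $u_l:\Tc\to\Gamma_l$ and $h_l:\Tc\to\Kc_l$ such that $(u_l,h_l)$ is uniformly distributed on $\Gamma_l\times\Kc_l$. Put $g_l=u_lh_l$.
\item Choose $\theta_l\in H_1\times\cdots\times H_{l-1}$. By bookkeeping we arrange that every element of $\Theta=\bigoplus_lH_l$ with rational coordinates equals $\theta_l$ for infinitely many $l$.
\item Choose $\delta_l>0$ so that~\eqref{eq:dip} below holds.
\item Finally choose $\eps_{l+1}\le\eps_l/2$, sufficiently small in terms of everything chosen so far. The three requirements on it are~\eqref{eq:req1}, \eqref{eq:req2} and~\eqref{eq:req3}.
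\end{itemize}

Let $X=\prod_l\bigl(\{0,\ldots,2Q_l-1\}\times H_l\bigr)$, with the product $\mu$ of the uniform measures. The coordinates of index $l$ of a point $x$ are its {\em digit} $x_l$ and its {\em angles} $(s_l,t_l)\in\Tc^{m_l}\times\Tc$. The group $\Theta$ acts on $X$ by translating the angles. We ignore null sets. Let $\lev(x)$ be the least $l$ with $x_l<2Q_l-1$.

Define $\sigma:X\to X$ as follows. On the digits, $\sigma$ adds $1$ to $x_1$ and carries to the right, as an odometer does. On the angles, it adds $\theta_l$ for each $l$ such that $x_l$ passes from $Q_l-1$ to $Q_l$, and it subtracts $\theta_l$ for each $l$ such that $x_l$ passes from $2Q_l-1$ to $0$. Thus $\sigma$ is invertible, free and measure preserving, and it commutes with $\Theta$. If $\lev(x)=l$, then $\sigma$ changes only digits of index $\le l$ and angles of index $<l$.

Put
\begin{gather*}
z_l(x)=s_l+\omega_l(x_l)\in\Tc^{m_l},\qquad\Phi_l(x)=\sum_{i\le m_l}\{z_{l,i}(x)\},\\
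G_l(x)=g_1(t_1)\cdots g_l(t_l),\qquad W_l=e^{\Phi_1+\cdots+\Phi_l}G_l,
\end{gather*}
with $G_0=W_0=1$. Note that $z_l$ is Haar distributed and independent of $x_l$. The weight is
\begin{equation}
\label{eq:w}
w(x)=\delta_{\lev(x)}\,W_k(\sigma x)W_k(x)^{-1}\in\Ac,
\end{equation}
where $k\ge\lev(x)$ is arbitrary; the choice of $k$ does not matter. Let $\lambda_l>0$ be the infimum of $\|w(x)^{-1}\|^{-1}$ over $\lev(x)\le l$, and let $\lambda_0=1$. The condition on $\delta_l$ is
\begin{equation}
\label{eq:dip}
\|w(x)\|\le\min\bigl(\eps_l,\ (\lambda_{l-1}/l)^{N_{l-1}}\bigr)\qquad\text{when }\lev(x)=l .
\end{equation}
For $\theta\in H_1\times\cdots\times H_k$ put
\[
c_\theta(x)=W_k(x+\theta)W_k(x)^{-1}.
\]
This is an invertible element of $L^\infty(X;M)$, and again it does not depend on $k$.

Let
\[
\Mc=L^\infty(X;M)\rtimes_\sigma\Ints=M\vt\bigl(L^\infty(X)\rtimes_\sigma\Ints\bigr),
\]
with trace $\tau$ and with unitary $U$ satisfying $U^*FU=F\circ\sigma$. Our operator is
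\[
T=Uw .
\]
We have $T^n=U^nw_n$, where $w_n(x)=w(\sigma^{n-1}x)\cdots w(x)$. We shall use the trace--preserving automorphisms $\alpha_n(y)=U^{-n}yU^n$ and $\beta_\theta$ of $\Mc$, where $\beta_\theta(U)=U$ and $\beta_\theta(F)=F(\,\cdot+\theta)$.

\begin{lemma}
\label{lem:powers}
The operator $T$ is a quasinilpotent contraction, and $\Lc\otimes1\subseteq\Lat_\Mc(T)$. Moreover, let $0\le j<Q_l/2$, $n=(Q_l+j)N_{l-1}$ and $\theta=\theta_l$.
\begin{enumerate}
\item If $x_l<Q_l-j$, then $\sigma^nx$ and $x+\theta$ have the same coordinates of index $<l$, and $z_l(\sigma^nx)=z_l(x)+v_{l,j}$.
\item There is a positive multiple $y$ of $w_n$ such that $\|y\|\le\|c_\theta\|$, and such that $y(x)=c_\theta(x)$ whenever $x_l<Q_l-j$ and $f_{l,j}(z_l(x))\ne0$.
\end{enumerate}
\end{lemma}
\begin{proof}
The weights lie in the unit ball of $\Ac$, so $T$ is a contraction leaving $\Lc\otimes1$ invariant. Let $1\le n\le N_l$. By~\eqref{eq:dip},
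\begin{equation}
\label{eq:gap}
\begin{aligned}
\|w_n(x)^{-1}\|^{-1}&\ge\lambda_l^{N_l}&&\text{if }\lev(\sigma^ix)\le l\text{ for all }0\le i<n,\\
\|w_n(x)\|&\le(\lambda_l/(l+1))^{N_l}&&\text{otherwise.}
\end{aligned}
\end{equation}
For $n=N_l$ the second case always occurs, so $T$ is quasinilpotent.

Now let $n=(Q_l+j)N_{l-1}$. If $x_l<Q_l-j$, then $\sigma^n$ increases $x_l$ by $Q_l+j$ and leaves the other digits unchanged, and the net change of the angles is $\theta$. With Lemma~\ref{lem:code}(i), this gives (i). For these $x$ we are in the first case of~\eqref{eq:gap}, and the number of points of each level among $x,\ldots,\sigma^{n-1}x$ does not depend on $x$. So the product of the weights~\eqref{eq:w} telescopes to a positive constant times $e^{\Phi_l(\sigma^nx)-\Phi_l(x)}c_\theta(x)$. Hence
\[
w_n(x)=\gamma\,e^{-\nu(x)}c_\theta(x),
\]
where $\gamma>0$ is constant and $\nu(x)$ is the number of $i$ with $\{z_{l,i}(x)\}+\{v_{l,j,i}\}\ge1$. Since $\nu=0$ on a set of positive measure, $\gamma\|c_\theta\|\ge\lambda_l^{N_l}$. If $x_l\ge Q_l-j$, we are in the second case of~\eqref{eq:gap}, so $\|w_n(x)\|\le\gamma\|c_\theta\|$. By Lemma~\ref{lem:code}(iii), $y=w_n/\gamma$ satisfies (ii).
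\end{proof}

We shall also need the block diagonal parts of $\Mc$. A {\em $k$--block} is a set $\{\sigma^ix\mid0\le i<N_k\}$ with $x$ in $X^k=\{x_1=\cdots=x_k=0\}$. The digits of index $>k$ and the angles of index $\ge k$ are constant on each $k$--block. Let $\Mc_k$ be the von Neumann algebra generated by $L^\infty(X;M)$ and $U1_{\{\lev\le k\}}$. Thus
\begin{equation}
\label{eq:Mk}
\Mc_k\cong L^\infty(X^k;M)\otimes M_{N_k}(\Cpx),
\end{equation}
and $\Mc_k$ is the commutant in $\Mc$ of the functions of the digits of index $>k$. Let $\Mc_k^0\subseteq\Mc_k$ be generated by $M$, $U1_{\{\lev\le k\}}$ and the functions of the coordinates of index $\le k$. The algebras $\Mc_k^0$ increase and have dense union in $\Mc$. A scalar function $\rho$ of the coordinates of index $l>k$ commutes with $\Mc_k$, and $\tau(\rho y)=\tau(\rho)\tau(y)$ for $y\in\Mc_k^0$.

\section{Invariant projections for the weighted shift}
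\label{sec:inv}

Throughout this section, $p$ is an element of $\Lat_\Mc(T)$. We show first that $p$ is covariant under translations of the angles, next that it is nearly block diagonal, then that it lies in $L^\infty(X;B)$, and finally that it lies in $\Lc\otimes1$.

\begin{prop}
\label{prop:cov}
For every $\theta\in\Theta$ we have $\beta_\theta(p)=c_\theta\cdot p$.
\end{prop}
\begin{proof}
By Lemma~\ref{lem:basic}(i), it suffices to show $(1-\beta_\theta(p))c_\theta p=0$. On each group $H_1\times\cdots\times H_k$, this expression is a $\|\cdot\|_2$--continuous function of $\theta$. So we may assume that $\theta$ has rational coordinates. Write $c=c_\theta$. Take $k$ with $\theta\in H_1\times\cdots\times H_k$, and put
\[
p'=E_{\Mc_k^0}(p),\qquad r=p-p',\qquad\Delta=(1-\beta_\theta(p'))\,c\,p'\in\Mc_k^0 .
\]
Choose $l>k$ with $\theta_l=\theta$. Fix $0\le j<Q_l/2$, let $n=n_j$ and $y$ be as in Lemma~\ref{lem:powers}, and let
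\[
\rho=\rho_j=1_{\{x_l<Q_l/2\}}\,f_{l,j}(z_l).
\]
Then $\rho$ commutes with $\Mc_k$, and $\rho y=\rho c$. Since $N_k$ divides $n$, the automorphism $\alpha_n$ preserves $\Mc_k$. By Lemma~\ref{lem:powers}(i), $\alpha_n$ and $\beta_\theta$ agree on the generators of $\Mc_k^0$ after multiplication by $1_{\{x_l<Q_l/2\}}$. Hence $\rho\alpha_n(p')=\rho\beta_\theta(p')$.

Invariance of $p$ under $T^n$ says that $(1-\alpha_n(p))yp=0$. Therefore
\[
\rho\Delta=\rho(1-\alpha_n(p'))yp'=\rho\,\alpha_n(r)yp'-\rho(1-\alpha_n(p))yr .
\]
Multiply by $\Delta^*$ and take the trace. As $\rho$ commutes with $\Delta$ and $\|y\|\le\|c\|$, the Cauchy--Schwarz inequality gives
\[
\|\rho^{1/2}\Delta\|_2^2\le\|c\|\,\|\rho^{1/2}\Delta\|_2\bigl(\|\rho^{1/2}\alpha_n(r)\|_2+\|r\rho^{1/2}\|_2\bigr).
\]
Since $\|\rho^{1/2}\Delta\|_2^2=\tau(\rho)\|\Delta\|_2^2$, it follows that
\begin{equation}
\label{eq:onej}
\tau(\rho_j)\|\Delta\|_2^2\le2\|c\|^2\,\tau\bigl((\rho_j\circ\sigma^{-n_j}+\rho_j)\,r^2\bigr).
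\end{equation}
By Lemma~\ref{lem:powers}(i), $\rho_j\circ\sigma^{-n_j}\le f_{l,j}(z_l-v_{l,j})$. Sum~\eqref{eq:onej} over $j$, using Lemma~\ref{lem:code}(iv) and $\|r\|\le1$. We obtain
\[
\tfrac1{800}\|\Delta\|_2^2\le8\|c\|^2\|r\|_2 .
\]
As $k\to\infty$, we have $r\to0$ and $\Delta\to(1-\beta_\theta(p))cp$ in $\|\cdot\|_2$.
\end{proof}

\begin{prop}
\label{prop:block}
For every $k\ge1$ we have $d(p,\Mc_k)\le\sqrt2\,\eps_{k+1}$.
\end{prop}
\begin{proof}
Expand $p=\sum_{n\in\Ints}U^np^{[n]}$ with $p^{[n]}\in L^\infty(X;M)$. Define a measure $\pi$ on $X\times X$ by
\[
\int F\,d\pi=\sum_n\int F(x,\sigma^nx)\,\|p^{[n]}(x)\|_2^2\,d\mu(x).
\]
It is symmetric because $p=p^*$. For bounded scalar functions $\rho,\rho'$ we have $\tau(\rho p\rho'p)=\int\rho(x)\rho'(x')\,d\pi(x,x')$. Let $Y_l$ be the set of pairs $(x,x')$ that lie in the same $l$--block and have $x_l\ne x'_l$. Then $d(p,\Mc_k)^2=\sum_{l>k}\pi(Y_l)$. So it suffices to show $\pi(Y_l)\le\eps_l^2$.

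Write $m=m_l$ and $b=b_l$. Fix $i\le m$ and put $\zeta=\{z_{l,i}\}$. For $0\le t<1$, let $\theta(t)$ be translation by $t$ in the $i$th coordinate of $s_l$. Then $y_t=e^{-t}c_{\theta(t)}$ is a scalar function, equal to $1$ where $\zeta+t<1$ and to $e^{-1}$ elsewhere. Let $\rho_t$ be $b^{-1}$ times the indicator of
\[
\{\zeta<1-b\le\zeta+t<1\}.
\]
By Proposition~\ref{prop:cov} and Lemma~\ref{lem:ineq},
\[
\tau\bigl((\beta_{\theta(t)}^{-1}(\rho_t)-\rho_t)\,p\bigr)\ge(1-e^{-2})\int\rho_t(x)\,1_{\{\zeta(x')+t\ge1\}}\,d\pi(x,x').
\]
Integrate over $t$. We have
\[
\int_0^1\rho_t\,dt=1_{\{\zeta<1-b\}},\qquad\int_0^1\beta_{\theta(t)}^{-1}(\rho_t)\,dt=\frac{1-b}b\,1_{\{\zeta\ge1-b\}} .
\]
So the left side becomes $\tau(\varphi_ip)$, where $\varphi_i=b^{-1}1_{\{\zeta\ge1-b\}}-1$. On the right side, suppose $\zeta(x')>\zeta(x)+b$. Then $\zeta(x)<1-b$, and $\zeta(x')+t\ge1$ whenever $\rho_t(x)\ne0$. Using the symmetry of $\pi$, we get
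\begin{equation}
\label{eq:onei}
\tau(\varphi_ip)\ge\tfrac12(1-e^{-2})\,\pi\bigl\{|\zeta(x)-\zeta(x')|>b\bigr\}.
\end{equation}

For $(x,x')\in Y_l$ we have $z_l(x)-z_l(x')=\omega_l(x_l)-\omega_l(x'_l)$. By Lemma~\ref{lem:code}(ii), such a pair is counted in~\eqref{eq:onei} for at least $m/4$ values of $i$. The functions $\varphi_i$ are independent, with mean $0$ and variance at most $1/b$. Summing over $i$ therefore gives
\[
\frac m8(1-e^{-2})\,\pi(Y_l)\le\Bigl\|\sum_i\varphi_i\Bigr\|_2\le\sqrt{m/b}.
\]
Thus $\pi(Y_l)\le10(mb)^{-1/2}\le\eps_l^2$.
\end{proof}

We now remove the operator parts of the weights, one at a time. Put
\[
p_l=G_l^{-1}\cdot p,\qquad\text{so that}\qquad p_{l-1}=g_l\cdot p_l ,
\]
where $g_l$, and likewise $u_l$ and $h_l$, is regarded as a function on $X$ through $t_l$. If $\theta$ translates only $t_l$, then $c_\theta=\beta_\theta(G_l)G_l^{-1}$. So Proposition~\ref{prop:cov} gives
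\begin{equation}
\label{eq:tinv}
\beta_\theta(p_l)=p_l\qquad\text{for every translation $\theta$ of }t_l .
\end{equation}

We write $o_l(1)$ for a quantity with an upper bound that depends only on $\eps_{l+1}$ and on the choices preceding it, and that tends to $0$ as $\eps_{l+1}\to0$. The bounds do not depend on $p$. The requirement on $\eps_{l+1}$ in~\S\ref{sec:shift} is that the bounds in~\eqref{eq:req1}, \eqref{eq:req2} and~\eqref{eq:req3} be at most $\eps_l$. Commutants below are taken in $\Mc$.

\begin{prop}
\label{prop:twist}
For all $l,k\ge1$ we have $\df(p_{l-1},\Sc_l)\le2\eps_l$ and $d(p_k,B')\le2\eps_{k+1}$.
\end{prop}
\begin{proof}
Since $G_l\in\Mc_l$, Proposition~\ref{prop:block} and Lemma~\ref{lem:basic}(ii),(v) give $d(p_l,\Mc_l)=o_l(1)$. Let $q_l$ be the spectral projection of $E_{\Mc_l}(p_l)$ for $[\frac12,1]$. Then $\|p_l-q_l\|_2=o_l(1)$, and hence $\|p_{l-1}-g_l\cdot q_l\|_2=o_l(1)$.

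By~\eqref{eq:Mk}, $\Mc_l=\Nc_l\vt L^\infty(\Tc)$, where the second factor consists of the functions of $t_l$, and $\Nc_l\supseteq M$ is the subalgebra fixed by the translations of $t_l$. By~\eqref{eq:tinv}, $q_l\in\Nc_l$. So $g_l\cdot q_l$ is the $\Nc_l$--valued function
\[
t\mapsto u_l(t)\,\bigl(h_l(t)\cdot q_l\bigr)\,u_l(t)^* .
\]
The group $\Gamma_l$ normalizes $\Sc_l$, and $h_l$ is uniform on $\Kc_l$ and independent of $u_l$. Lemma~\ref{lem:folner} therefore gives $\df(g_l\cdot q_l,\Sc_l)\le\eps_l$. Thus
\begin{equation}
\label{eq:req1}
\df(p_{l-1},\Sc_l)\le\eps_l+o_l(1),
\end{equation}
which proves the first assertion.

Apply the first assertion with $l+1$ in place of $l$. Since $\Sc_l\subseteq\Sc_{l+1}$, it gives $\df(q_l,\Sc_l)=o_l(1)$. By Lemma~\ref{lem:basic}(iii), $\|h\cdot q_l-q_l\|_2=o_l(1)$ for each $h\in\Kc_l$. Hence
\[
\|p_{l-1}-u_lq_lu_l^*\|_2=o_l(1).
\]
Let $j>l$. Each $u_l(t)$ normalizes $B_j$, so $d(u_lq_lu_l^*,B_j')=d(q_l,B_j')$. Therefore
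\begin{equation}
\label{eq:req2}
d(p_{l-1},B_j')\le d(p_l,B_j')+o_l(1),
\end{equation}
with a bound that does not depend on $j$. Averaging over the unitaries of $B_j\subseteq\Sc_j$ shows that $d(p_{j-1},B_j')\le\sqrt2\,\df(p_{j-1},\Sc_j)\le3\eps_j$. Using~\eqref{eq:req2} for $l=k+1,\ldots,j-1$, we find
\[
d(p_k,B_j')\le3\eps_j+\sum_{l>k}\eps_l\le3\eps_j+2\eps_{k+1}.
\]
Now let $j\to\infty$.
\end{proof}

\begin{prop}
\label{prop:diag}
The projection $p$ belongs to $L^\infty(X;B)$ and is invariant under every $\Sc_k$.
\end{prop}
\begin{proof}
Fix $k$. The expectations onto $B'$ and onto $\Mc_k$ commute, because these algebras are the commutants of two commuting abelian algebras. Since $B$ is a masa of $M$, their intersection is
\[
\Pc_k\cong L^\infty(X^k;B)\otimes M_{N_k}(\Cpx).
\]
By Proposition~\ref{prop:twist} and its proof, $d(p_k,\Pc_k)=o_k(1)$. So there is a projection $r\in\Pc_k$ with $\|p_k-r\|_2=o_k(1)$.

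The projection $p_k$ is invariant under $G_k^{-1}TG_k$. Let $S=G_k^{-1}TG_k1_{\{\lev\le k\}}$. By~\eqref{eq:dip}, $\|G_k^{-1}TG_k-S\|\le\kappa(G_k)\eps_{k+1}$, and so
\[
\|(1-r)Sr\|_2=o_k(1).
\]
By~\eqref{eq:w}, the weights of $S$ are scalars. Thus $S\in\Pc_k$ is a field of $N_k\times N_k$ weighted Jordan blocks. Their weights lie in a compact subset of $(0,\infty)$ determined by the choices of index $\le k$. Every invariant projection of such a block is diagonal. By compactness, for each $\eta>0$ there is a constant $C$ such that for each of these blocks $J$, every projection $e\in M_{N_k}(\Cpx)$ is within $\eta+C\|(1-e)Je\|_2$ of a diagonal projection. Apply this in each fiber of $\Pc_k$. We obtain a projection $r_k\in L^\infty(X;B)$ with $\|p_k-r_k\|_2=o_k(1)$. By Proposition~\ref{prop:twist}, $\df(r_k,\Sc_k)=o_k(1)$.

We can write $G_k(x)=u(x)a(x)$, where $u(x)\in\Gamma_k$, $a(x)\in\Sc_k^\times$, and $u$ and $a$ take finitely many values. Let $p^{(k)}=ur_ku^*\in L^\infty(X;B)$. The image $G_k\cdot r_k$ is computed pointwise on $X$. Apply Lemma~\ref{lem:basic}(iii) pointwise and sum over the values of $a$. This gives $\|G_k\cdot r_k-p^{(k)}\|_2=o_k(1)$. Summing over the values of $u$, each of which normalizes $\Sc_k$, gives $\df(p^{(k)},\Sc_k)=o_k(1)$. Since $p=G_k\cdot p_k$, we conclude that
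\begin{equation}
\label{eq:req3}
\|p-p^{(k)}\|_2+\df(p^{(k)},\Sc_k)=o_k(1).
\end{equation}
The left side is thus at most $\eps_k$, and we let $k\to\infty$.
\end{proof}

\begin{thm}
\label{thm:main}
Let $M$ be a finite von Neumann algebra with separable predual, and let $\Lc$ be a commutative reflexive lattice in $M$. Then there is a quasinilpotent contraction $T\in M\vt R$ such that
\[
\Lat_{M\vt R}(T)=\Lc\otimes1 .
\]
\end{thm}
\begin{proof}
Let $T\in\Mc$ be as above and let $p\in\Lat_\Mc(T)$. By Proposition~\ref{prop:diag}, $p(x)$ is almost everywhere a projection of $B$ that is invariant under every $\Sc_k$. If $e$ is such a projection, $u\in\Gamma_l$ and $a\in\Sc_l^\times$, then $ua\cdot e=ueu^*$ is again such a projection. Hence $p_l(x)$ is one, and
\[
p(x)=u'(x)\,u_l(t_l)\,p_l(x)\,u_l(t_l)^*\,u'(x)^*,
\]
where $u'(x)\in\Gamma_{l-1}$ depends only on $t_1,\ldots,t_{l-1}$. By~\eqref{eq:tinv}, $p_l(x)$ does not depend on $t_l$. Also $u_l$ is uniform on $\Gamma_l$. It follows that the integral of $p$ over the variable $t_l$ commutes with $\Gamma_l$. This integral converges to $p$ in $\|\cdot\|_2$ as $l\to\infty$. So $p(x)$ commutes with every $\Gamma_k$, and Proposition~\ref{prop:data} shows that $p(x)\in\Lc$ for almost every $x$.

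The operators $c_\theta(x)$ and $w(x)$ are invertible and belong to $\Ac$, so they fix every element of $\Lc$. Proposition~\ref{prop:cov} now says that $\beta_\theta(p)=p$ for all $\theta\in\Theta$. Thus $p(x)$ depends only on the digits of $x$. Invariance under $T$ says that $p(\sigma x)\ge w(x)\cdot p(x)=p(x)$, and equality holds because $\sigma$ preserves $\mu$. The odometer is ergodic, so $p$ is constant. Together with Lemma~\ref{lem:powers}, this proves $\Lat_\Mc(T)=\Lc\otimes1$.

Finally, the indicator of a $\sigma$--invariant set commutes with $T$, so it is constant by what we have just proved. Thus $\sigma$ is free and ergodic, and $L^\infty(X)\rtimes_\sigma\Ints\cong R$.
\end{proof}

\section{Lattices and Brown measures in II$_1$--factors}
\label{sec:appl}

We now derive the consequences announced in the introduction. To move our operators into an arbitrary factor we use two known results. An inclusion $P\subseteq\Nc$ of II$_1$--factors is {\em coarse} if $L^2(\Nc)\ominus L^2(P)$ embeds, as a $P$--bimodule, in a multiple of $L^2(P)\otimes L^2(P)$. Popa~\cite{Popa21} proved that every II$_1$--factor with separable predual has a coarse subfactor isomorphic to $R$.

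The second result is due to Chan~\cite[Proposition 2.2]{Chan}. Let $P\subseteq\Nc$ be coarse and let $T\in P$. Suppose that $T^{n_l}=u_lh_l$, with $u_l\in P$ unitary and $h_l\in P$ positive. Suppose that there are projections $e_l\in P$ commuting with $h_l$, and numbers $A_l>0$, such that
\[
h_le_l\ge A_le_l,\qquad\|h_l(1-e_l)\|/A_l\to0,
\]
and such that $e_l$ and $u_le_lu_l^*$ both converge weakly to $\frac12$. Then $\Lat_\Nc(T)=\Lat_P(T)$.

\begin{prop}
\label{prop:any}
Let $\Lc$ be a commutative reflexive lattice in $R$, and let $\Nc$ be a II$_1$--factor with separable predual. There are a unital embedding $\iota:R\to\Nc$ and a quasinilpotent $T\in\Nc$ with $\Lat_\Nc(T)=\iota(\Lc)$.
\end{prop}
\begin{proof}
Carry out the construction with $M=R$, and embed $\Mc\cong R$ coarsely in $\Nc$. Let $n_l=Q_lN_{l-1}$ and $e_l=1_{\{x_l<Q_l\}}$. The polar decomposition of $w_{n_l}$ takes place in $L^\infty(X;M)$, which commutes with $e_l$. So $T^{n_l}=u_lh_l$ with $h_l=|w_{n_l}|$ and $u_le_lu_l^*=1-e_l$. The projections $e_l$ converge weakly to $\frac12$. By~\eqref{eq:gap}, the remaining hypotheses of Chan's result hold with $A_l=\lambda_l^{N_l}$.
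\end{proof}

A {\em valued lattice} is a lattice $L$ with $0$ and $1$, together with a strictly increasing function $\nu:L\to[0,1]$ such that $\nu(0)=0$, $\nu(1)=1$ and $\nu(p\vee q)+\nu(p\wedge q)=\nu(p)+\nu(q)$. The words {\em complete} and {\em separable} refer to the metric $\nu(p\vee q)-\nu(p\wedge q)$. Isomorphisms are required to preserve $\nu$. For $T$ in a II$_1$--factor $\Nc$, the lattice $\Lat_\Nc(T)$ with the trace is a complete valued lattice. Indeed, a sequence $(p_n)$ in it with summable successive distances converges to $\bigvee_k\bigwedge_{n\ge k}p_n$.

\begin{thm}
\label{thm:abstract}
Let $L$ be a complete, separable, distributive valued lattice.
\begin{enumerate}
\item There are a II$_1$--factor $\Nc$ with separable predual and a quasinilpotent $T\in\Nc$ with $\Lat_\Nc(T)\cong L$.
\item If $L$ is a chain, or is Boolean, or is countable, then $\Nc$ may be any II$_1$--factor with separable predual.
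\end{enumerate}
\end{thm}
\begin{proof}
The valuation extends to a finitely additive probability measure on the Boolean algebra generated by $L$; see~\cite{Bir}. Completing, we identify $L$ with a $\|\cdot\|_2$--closed lattice $\Lc$ of projections that generates an abelian von Neumann algebra $Z$ with separable predual. Embed $Z$ in $R$, preserving the trace, so that its diffuse part is a masa of the corresponding corner. Then the center of $Z'\cap R$ is $Z$. As $Z'\cap R\subseteq\Alg_R(\Lc)$, every $p\in\Lat_R(\Alg_R(\Lc))$ lies in $Z$.

For (ii), by Proposition~\ref{prop:any} it suffices to show that each such $p$ lies in $\Lc$. If $\Lc$ is Boolean, this is clear. Suppose $\Lc$ is a chain. For $e\in\Lc$, invariance under $eR(1-e)$ forces $e\le p$ or $p\le e$. So either $p\in\Lc$, or $p$ lies between two consecutive elements of $\Lc$. The difference of two such elements is an atom of $Z$, so again $p\in\Lc$.

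Suppose $\Lc$ is countable. The traces of a maximal chain in $\Lc$ form a countable compact set, whose gaps therefore have total length $1$. Each gap corresponds to an atom of $Z$, so $Z$ is atomic. For an atom $e$, let $\bar e$ be the least element of $\Lc$ above $e$. If $f\le\bar e$ is an atom, then $fRe\subseteq\Alg_R(\Lc)$. So $e\le p$ implies $\bar e\le p$. Hence $p$ is a supremum of elements of $\Lc$, and $p\in\Lc$.

For (i), by Theorem~\ref{thm:main} it suffices to make $\Lc$ reflexive in some II$_1$--factor with separable predual. Let $\Lc_k\ni0,1$ be increasing finite sublattices with dense union in $\Lc$, and let $e\in Z$ be a projection. Form a network on the atoms of the algebra generated by $\Lc_k$. Join a source to each atom $f$ with capacity $\tau(fe)$, and join $f$ to a sink with capacity $\tau(f(1-e))$. Join $f$ to $f'$ with infinite capacity if every element of $\Lc_k$ above $f$ is above $f'$. The cuts of finite capacity correspond to the elements $q\in\Lc_k$, and their capacities are $\|e-q\|_2^2$. By the max--flow min--cut theorem, there is a flow of value $\dist_2(e,\Lc_k)^2$. Realizing it by equivalences of projections in $R$, we get a partial isometry
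\[
v_k=(1-e)v_ke\in\Alg_R(\Lc_k)\qquad\text{with}\qquad\|v_k\|_2=\dist_2(e,\Lc_k).
\]
The sequence $(v_k)$ defines a partial isometry $v_e=(1-e)v_ee$ in a tracial ultrapower of $R$. It leaves $\Lc$ invariant, and $\|v_e\|_2=\dist_2(e,\Lc)$.

Let $M_0$ be a subfactor of the ultrapower, with separable predual, that contains $R$ and the elements $v_e$ for a countable dense set of projections $e\in Z$. Let $M=M_0*_Z(Z\vt R)$. By~\cite[Theorem 1.1]{IPP}, if a subalgebra of one side of a tracial amalgamated free product has no corner that embeds into the amalgam, then its relative commutant lies in that side. This applies to $1\otimes R$, and gives $(1\otimes R)'\cap M=Z$. In particular the center of $M$ lies in $Z\cap M_0'=\Cpx$.

Let $p\in\Lat_M(\Alg_M(\Lc))$. Then $p$ commutes with $1\otimes R$, so $p\in Z$. For $e$ in our dense set we have $(1-p)v_ep=0$, and hence
\[
\dist_2(e,\Lc)=\|(1-e)v_ee\|_2\le2\|e-p\|_2 .
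\]
Letting $e\to p$ gives $p\in\Lc$.
\end{proof}

Distributivity is necessary for small lattices, by the following observation.

\begin{lemma}
\label{lem:diamond}
If $T$ belongs to a II$_1$--factor $\Nc$ and $\Lat_\Nc(T)$ is not distributive, then $\Lat_\Nc(T)$ is uncountable.
\end{lemma}
\begin{proof}
The lattice is modular, so it contains three distinct elements $p_1,p_2,p_3$ with a common pairwise meet $e$ and a common pairwise join $f$. Compressing $T$ by $f-e$, we may assume $e=0$ and $f=1$. Let $\widetilde\Nc$ be the algebra of affiliated operators, whose principal right ideals correspond to the projections of $\Nc$. The idempotent $E\in\widetilde\Nc$ with range $p_1$ and kernel $p_2$ commutes with $T$. So for $\lambda\ne0$, the range projection of $(E+\lambda(1-E))p_3$ is invariant under $T$. If two of these projections coincided, then $p_3\widetilde\Nc$ would be invariant under $E$. Since $p_1\wedge p_3=0$, this would give $Ep_3=0$. Then $p_3\le p_2$, so $p_3=0$ and $p_1=p_2=1$, a contradiction.
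\end{proof}

\begin{cor}
\label{cor:class}
Let $\Nc$ be a II$_1$--factor with separable predual.
\begin{enumerate}
\item A finite or countable valued lattice is isomorphic to $\Lat_\Nc(T)$ for some $T\in\Nc$ if and only if it is complete and distributive. In particular, a finite lattice with at least two elements occurs if and only if it is distributive.
\item A set $K\subseteq[0,1]$ equals $\tau(\Lat_\Nc(T))$ for some $T\in\Nc$ whose invariant projections form a chain if and only if $K$ is closed and contains $0$ and $1$.
\end{enumerate}
In both cases $T$ may be chosen quasinilpotent.
\end{cor}
\begin{proof}
Combine Theorem~\ref{thm:abstract}(ii) with Lemma~\ref{lem:diamond} and the completeness of $\Lat_\Nc(T)$. Every finite distributive lattice with at least two elements carries a valuation, since it is a lattice of subsets of a finite set.
\end{proof}

We turn to Brown measures. The theorem of Haagerup and Schultz~\cite{HS} states that for $T$ in a II$_1$--factor and a Borel set $\Omega\subseteq\Cpx$, there is a largest invariant projection $P_T(\Omega)$ on which the Brown measure of $T$ is concentrated in $\Omega$. This projection is hyperinvariant, and its trace is $\mu_T(\Omega)$, where $\mu_T$ is the Brown measure of $T$. The map $P_T$ preserves countable joins and meets~\cite{Sch}. So if $\Lat(T)$ is commutative, then $P_T$ is a compactly supported spectral measure with values in $\Lat(T)$. We show that there is no other restriction.

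\begin{thm}
\label{thm:brown}
\begin{enumerate}
\item Let $\Lc$ be a commutative reflexive lattice in a II$_1$--factor $M$ with separable predual. Let $E$ be a compactly supported spectral measure on $\Cpx$ with values in $\Lc$. Then there is $T\in M\vt R$ with $\Lat_{M\vt R}(T)=\Lc\otimes1$ and $P_T(\Omega)=E(\Omega)\otimes1$ for all Borel sets $\Omega$.
\item Let $\Nc$ be a II$_1$--factor with separable predual, and let $\mu$ be a compactly supported probability measure on $\Cpx$. Then there is $T\in\Nc$ with Brown measure $\mu$ such that
\[
\Lat_\Nc(T)=\{P_T(\Omega)\mid\Omega\subseteq\Cpx\text{ Borel}\}.
\]
\end{enumerate}
\end{thm}
\begin{proof}
Suppose that $V$ is a quasinilpotent element of a II$_1$--factor $\Nc$, and that $E$ is a compactly supported spectral measure with values in $\Lat_\Nc(V)$. Then $V$ commutes with the normal operator $N=\int z\,dE(z)$. We claim that $T=N+V$ satisfies $P_T=E$ and $\Lat_\Nc(T)=\Lat_\Nc(V)\cap\{N\}'$.

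If $\Omega$ is closed, then the restriction of $T$ to $E(\Omega)$ has spectrum in $\Omega$, so $E(\Omega)\le P_T(\Omega)$. By inner regularity this inequality holds for all Borel sets. Comparing traces for $\Omega$ and its complement gives $P_T=E$. Now let $0\ne p\in\Lat_\Nc(T)$, and form the Haagerup--Schultz projections of $Tp$ in $p\Nc p$. By maximality,
\[
P_{Tp}(\Omega)\le p\wedge E(\Omega),\qquad P_{Tp}(\Omega^c)\le p\wedge E(\Omega^c).
\]
The traces of the two projections on the left add up to $\tau(p)$. So $p$ commutes with $E(\Omega)$, hence with $N$, and $p$ is invariant under $V=T-N$. The reverse inclusion is obvious, and the claim is proved.

For (i), take $V$ from Theorem~\ref{thm:main}. For (ii), apply Theorem~\ref{thm:abstract}(ii) to the measure algebra of $\mu$. Its proof yields $V\in\Nc$ for which $\Lat_\Nc(V)$ is the range of a spectral measure $E$ with $\tau\circ E=\mu$.
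\end{proof}

\begin{rem}
We do not know whether the factor in Theorem~\ref{thm:abstract}(i) can always be taken to be $R$. By Proposition~\ref{prop:any}, it can be taken to be any II$_1$--factor with separable predual as soon as $L$ is isomorphic to a commutative reflexive lattice in $R$.
\end{rem}

The last example shows that Theorem~\ref{thm:main} fails for noncommutative reflexive lattices, even in the smallest case.

\begin{example}
\label{ex:graph}
Let $\Lc$ be the lattice of all projections of $M=M_2(\Cpx)$. It is reflexive, with $\Alg_M(\Lc)=\Cpx1$. If $T\in M\otimes R$ leaves $\Lc\otimes1$ invariant, then $T=1\otimes S$ for some $S\in R$. The projection onto the graph of $S$ belongs to $M\otimes R$ and is invariant under $T$. It lies in $\Lc\otimes1$ only if $S$ is a scalar, and in that case every projection of $M\otimes R$ is invariant. Thus $\Lat_{M\otimes R}(T)\ne\Lc\otimes1$ for every $T$.
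\end{example}

\begin{thebibliography}{99}

\bibitem{Arv} W. Arveson, {\em Operator algebras and invariant subspaces}, Ann. of Math. (2) {\bf100} (1974), 433--532.

\bibitem{Bir} G. Birkhoff, {\em Lattice Theory}, 3rd ed., Amer. Math. Soc. Colloq. Publ. {\bf25}, 1967.

\bibitem{BF} L. Brickman and P. A. Fillmore, {\em The invariant subspace lattice of a linear transformation}, Canad. J. Math. {\bf19} (1967), 810--822.

\bibitem{Chan} T.-K. Chan, {\em A negative answer to the relative invariant subspace problem for type II and III factors}, arXiv:2612.20029 (2026).

\bibitem{DH} K. Dykema and U. Haagerup, {\em Invariant subspaces of Voiculescu's circular operator}, Geom. Funct. Anal. {\bf11} (2001), 693--741.

\bibitem{DH2} K. Dykema and U. Haagerup, {\em Invariant subspaces of the quasinilpotent DT--operator}, J. Funct. Anal. {\bf209} (2004), 332--366.

\bibitem{Fur} H. Furstenberg, {\em A note on Borel's density theorem}, Proc. Amer. Math. Soc. {\bf55} (1976), 209--212.

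\bibitem{HS} U. Haagerup and H. Schultz, {\em Invariant subspaces for operators in a general II$_1$--factor}, Publ. Math. Inst. Hautes \'Etudes Sci. {\bf109} (2009), 19--111.

\bibitem{IPP} A. Ioana, J. Peterson and S. Popa, {\em Amalgamated free products of weakly rigid factors and calculation of their symmetry groups}, Acta Math. {\bf200} (2008), 85--153.

\bibitem{MT} V. M\"uller and Y. Tomilov, {\em On the AI's solution to the hyperinvariant subspace problem}, arXiv:2612.00340 (2026).

\bibitem{OAI1} OpenAI, {\em Invariant-projection counterexamples for every irrational rotation}, preprint, September 2026, github.com/openai/math.

\bibitem{OAI2} OpenAI, {\em Backward intertwiners and a transitive commutant}, preprint, September 2026, github.com/openai/math.

\bibitem{Popa81} S. Popa, {\em On a problem of R. V. Kadison on maximal abelian $*$--subalgebras in factors}, Invent. Math. {\bf65} (1981), 269--281.

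\bibitem{Popa21} S. Popa, {\em Coarse decomposition of II$_1$ factors}, Duke Math. J. {\bf170} (2021), 3073--3110.

\bibitem{Sch} H. Schultz, {\em Brown measures of sets of commuting operators in a type II$_1$ factor}, J. Funct. Anal. {\bf236} (2006), 457--489.

\end{thebibliography}

\end{document}
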